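\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\opp}{opp}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\poly}{poly}

\title{Finding Condorcet Winning Sets in Linear Time:\\ A Rank Rigidity Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee is a Condorcet winning set if, for every outsider, fewer than half of the voters prefer her to all its members. I determine the cost of finding one with six members. With $m$ candidates and error probability $\delta$, a randomized algorithm does so in expected time $O(m\log(1/\delta))$, consulting $O(\log(m/\delta))$ voters through pairwise comparisons. Neither bound depends on the size of the electorate, and both are optimal for every fixed committee size. Time linear in $m$ also suffices for $\alpha$-undominated committees of size $7/\alpha+13$, approximate maximal lotteries, and approximately dominating sets. The proofs rest on an inequality for quantile ranks, which provides a single lottery that exposes every substantially unstable lottery.
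\end{abstract}

\begin{quote}
``\emph{[A]re there efficient and practical algorithms for finding Condorcet winning sets (or more generally, $\alpha$-undominated sets)?}''

\hfill --- Question recorded in Peters (2026)
\end{quote}

\section{Introduction}

An election may have no candidate who beats every rival by a majority. A small committee does better. There are always five candidates such that, against any outsider, a majority prefers one of the five (Song, Nguyen, and Lin 2026). This guarantee matters most when candidates are plentiful, as with job applicants, proposals in an online consultation, or answers generated by a language model. In these settings, however, no voter can supply a full ranking, and searching through all committees is out of the question.

How much work does it take to find such a committee? With a single voter, the task is to find a maximum, which takes $m-1$ comparisons among $m$ candidates. With many voters, majority preferences can cycle, so a candidate who loses a comparison cannot safely be discarded. Standard methods for this difficulty cost at least order $m\log m$. Sampling ballots requires order $\log m$ opinions on each candidate, and multiplicative weights makes order $\log m$ passes over the candidates.

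In this paper, I show that cycles cost only a constant factor. A Condorcet winning set of six candidates can be found in time $O(m)$, with any fixed probability of success, however many voters there are. The average candidate is shown to a constant number of voters, and only $O(\log m)$ voters are consulted. I also prove matching lower bounds on both resources, including their dependence on the error probability.

The argument works with lotteries over candidates. Each voter charges a candidate a convex price for her quantile rank within the lottery, and the lottery is \emph{stable} if no candidate's average price exceeds that of a uniform rank. A few draws from a stable lottery form a good committee. I show that, once a small quadratic term is added to the price, the stable lottery is unique and serves as a witness against all others. If \emph{any} candidate substantially outscores a proposed lottery, then so does a constant fraction of the stable lottery.

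This rigidity is what removes the logarithm. Finding every candidate who outscores a proposal would require very reliable tests. It is enough to find a constant fraction of the stable lottery's mass, and a test of constant expected length does that. The algorithm repeatedly solves a small subelection, collects candidates who outscore the solution, and adds them to the subelection. Each substantially unstable proposal captures a new part of the stable lottery in expectation, so there are few such proposals.

Two limitations should be stated at the outset. The algorithm uses six seats, whereas five are known to suffice for existence. Its constants are also large. I settle the order of growth for every fixed committee size of at least six, and I make no claim about practical performance.

\paragraph{Literature Review.}
Elkind, Lang, and Saffidine (2015) introduced Condorcet winning sets. Building on the stable lotteries of Cheng et al.\ (2020), Jiang, Munagala, and Wang (2020) showed that constant size suffices. Charikar et al.\ (2025) reduced the size to six. Convex functions of ranks, the minimax proof that stable lotteries exist, and rounding by independent draws all come from their work. The staged rounding in Section~\ref{sec:alpha} follows Jiang, Munagala, and Wang.

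Song, Nguyen, and Lin (2026) reached size five by a fixed-point argument. Exhaustive search then finds such a committee by examining order $m^5$ possibilities. Three candidates do not always suffice, and the case of four is open (see Karabekyan and Karpov 2026). For large committees, the best existence bound is about $4.91/\alpha$ seats (see Colinot and Newman 2026). Peters (2026) records the algorithmic question and relates undominated sets to metric distortion. I am not aware of an earlier algorithm that finds a Condorcet winning set of any constant size with $o(m\log m)$ comparisons.

Several algorithmic ingredients are borrowed. Solving a random subproblem and accumulating its violators is the method of Clarkson (1995) for linear programming. There, a violator can always be found in a fixed optimal basis, and Theorem~\ref{thm:rigid} supplies the corresponding property for elections. The solver for subelections is stochastic self-play in the manner of Grigoriadis and Khachiyan (1995). Shrinking a lottery's support through the Dvoretzky--Kiefer--Wolfowitz inequality follows Charikar, Ramakrishnan, and Wang (2026), and the sieve below is a sequential test in the sense of Wald (1945).

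Finally, logarithmic factors have been removed from noisy maximum finding (Feige et al.\ 1994) and from best-arm identification (Even-Dar, Mannor, and Mansour 2006). Those algorithms rely on an underlying order of the alternatives, which majority preferences lack. My lower bound uses the change-of-measure argument from that literature (Mannor and Tsitsiklis 2004; Kaufmann, Capp\'e, and Garivier 2016).

\section{Model}
\subsection{Setup}

There is a set $C$ of $m\ge2$ candidates. An \emph{election} is a probability distribution $\mu$ over strict rankings of $C$. A \emph{voter} $v$, with ranking $\succ_v$, is a draw from $\mu$. A list of $n$ equally weighted ballots is a special case.\footnote{Rankings with ties are covered by breaking ties in a fixed order, which can only increase the opposition to a committee.}

For a nonempty committee $S\subseteq C$, write $a\succ_v S$ if $a\succ_v b$ for all $b\in S$. The \emph{opposition} to $S$ is
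\[
\opp(S)=\max_{a\in C}\ \Pr_v(a\succ_v S).
\]
The committee is \emph{$\alpha$-undominated} if $\opp(S)<\alpha$, and it is a \emph{Condorcet winning set} if $\opp(S)<1/2$.

An algorithm may draw an independent voter, and it may ask any voter already drawn to compare two candidates. These operations take unit time, as do random number generation and real arithmetic, including exponentials and logarithms. The notation $\poly(\cdot)$ denotes a polynomial with absolute constants as its degree and coefficients.

\paragraph{Definition of rank.}
A \emph{lottery} $D$ is a probability distribution on $C$. For a candidate $a$ and a tie-breaker $u\in[0,1]$, define the rank
\[
R_v(a,u;D)=D(\{b: a\succ_v b\})+u\,D(a).
\]
As $a$ ranges over $C$, the intervals swept out by $u$ tile $[0,1]$. Hence the rank is uniform on $[0,1]$ when $a\sim D$ and $u$ is independent and uniform. The distance between two lotteries is
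\[
d(A,D)=\E_v\Big[\max_{a,u}\big|R_v(a,u;A)-R_v(a,u;D)\big|\Big]\in[0,1].
\]
The maximum is the Kolmogorov distance between $A$ and $D$ along the ranking of $v$. In particular, $d(A,D)=0$ only if $A=D$.

\subsection{A Rank Rigidity Approach}

For $t\in[0,1]$, let $g_t(x)=(x-t)_+$. A \emph{price function} $g$ is a probability mixture of the functions $g_t$. It is convex, nondecreasing, and $1$-Lipschitz, and it maps $[0,1]$ into $[0,1]$. For example, $x^2/2=\int_0^1 g_c(x)\,dc$ is a price function. Define
\[
\bar g=\int_0^1 g(x)\,dx,\qquad
\pi_v^g(a;D)=\int_0^1 g\big(R_v(a,u;D)\big)\,du,\qquad
\sigma_g(a;D)=\E_v\,\pi_v^g(a;D).
\]
I call $\sigma_g(a;D)$ the \emph{score} of $a$ against $D$. It is continuous and convex in $D$. For a lottery $A$, let $\sigma_g(A;D)=\E_{a\sim A}\sigma_g(a;D)$. The \emph{excess} of $D$ is
\[
\exc_g(D)=\max_{a\in C}\sigma_g(a;D)-\bar g,
\]
and $D$ is \emph{stable} for $g$ if its excess is zero. The following lemma collects known facts. All omitted proofs are in Appendix~\ref{app}.

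\begin{lemma}\label{lem:basic}
Let $g$ be a price function, and let $A$ and $D$ be lotteries.
\begin{enumerate}[label=(\roman*)]
\item $\E_{a\sim D}\pi_v^g(a;D)=\bar g$ for every voter $v$. In particular, $\exc_g(D)\ge0$.
\item A stable lottery for $g$ exists.
\item $|\sigma_g(a;A)-\sigma_g(a;D)|\le d(A,D)$ for every $a\in C$.
\item The empirical distribution $\hat D$ of $N$ independent draws from $D$ satisfies $\E\, d(\hat D,D)\le 2/\sqrt N$.
\end{enumerate}
\end{lemma}

Stability imposes a separate constraint for each candidate. The next theorem shows that one fixed average of these constraints controls them all.

\begin{theorem}[Rigidity]\label{thm:rigid}
Let $t\in[0,1]$, $\eta\in(0,1]$, and $h(x)=(1-\eta)g_t(x)+\eta x^2/2$. For all lotteries $A$ and $D$,
\begin{equation}\label{eq:rigid}
\sigma_h(A;D)+\sigma_h(D;A)\ \ge\ 2\bar h+\frac{\eta}{6}\,d(A,D)^3 .
\end{equation}
Consequently, $h$ has a unique stable lottery $D^*$, and every lottery $D$ satisfies
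\begin{equation}\label{eq:witness}
\exc_h(D)\le d(D,D^*)
\qquad\text{and}\qquad
\sigma_h(D^*;D)\ \ge\ \bar h+\frac{\eta}{6}\,d(D,D^*)^3 .
\end{equation}
\end{theorem}

To see why curvature helps, first take a linear price. The contest between two lotteries is then zero-sum, so the left side of \eqref{eq:rigid} is constant. A convex price rewards a lottery where it pulls ahead by more than it penalizes the other. Disagreement therefore raises the sum of the scores. Since no lottery scores above $\bar h$ against $D^*$, all of this gain goes to $D^*$.

\begin{example}[The Condorcet cycle]
Three voters rank $a\succ b\succ c$, $b\succ c\succ a$, and $c\succ a\succ b$. By symmetry, the uniform lottery is stable for every price function. Let $D$ put all its mass on $b$. Under the linear price $g_0$, the scores of $a,b,c$ against $D$ are $2/3$, $1/2$, and $1/3$. They average to $\bar g_0=1/2$, so the uniform lottery does not reveal that $D$ is unstable. Under $h(x)=x^2/2$, the scores are $1/3$, $1/6$, and $1/6$, which average to $2/9>\bar h=1/6$.
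\end{example}

\section{Computing Stable Lotteries}
\subsection{Two Subroutines}

The first subroutine solves a subelection. Its logarithmic factors are harmless because it is applied to few candidates.

\begin{lemma}[Solver]\label{lem:solver}
Let $h$ be as in Theorem~\ref{thm:rigid}, let $W\subseteq C$ be nonempty, and let $\xi\in(0,1)$. Put $N=\lceil16/\xi^2\rceil$. Using $O(\xi^{-2}\log m)$ voters and time $O(\xi^{-2}|W|\log^2m)$, one can compute a random lottery $D$, uniform on a list of $N$ members of $W$ (with repetitions allowed), such that
\[
\E\Big[\max_{a\in W}\sigma_h(a;D)-\bar h\Big]\le\xi .
\]
\end{lemma}

The second subroutine screens all candidates. It takes a function $f(v,a)\in[0,1]$, a threshold $\theta$, a margin $\gamma\in(0,1]$, and an error parameter $\delta\in(0,1/2]$. The \emph{sieve} gives each candidate an initial credit of $\ln(1/\delta)/(8\gamma)$ and draws
\[
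J=\big\lceil \ln(m/\delta^2)/(2\gamma^2)\big\rceil
\]
voters in turn. For each voter $v$, it adds $f(v,a)-\theta$ to the credit of each remaining candidate $a$, and it drops those whose credit becomes negative. The candidates left at the end \emph{survive}.

\begin{lemma}[Sieve]\label{lem:sieve}
Fix a candidate $a$.
\begin{enumerate}[label=(\roman*)]
\item If $\E_v f(v,a)\ge\theta+\gamma$, then $a$ survives with probability at least $1-\delta$.
\item If $\E_v f(v,a)\le\theta-\gamma$, then $a$ survives with probability at most $\delta/m$, and the expected number of evaluations of $f(\cdot,a)$ is $O(\gamma^{-2}\log(1/\delta))$.
\end{enumerate}
\end{lemma}

\subsection{A Linear-Time Algorithm}

Fix $t\in[0,1]$ and $\varepsilon\in(0,1)$, and let $h$ be the price function of Theorem~\ref{thm:rigid} with $\eta=\varepsilon$. Set
\[
\gamma=\frac{\varepsilon^4}{24},\qquad
T=\Big\lceil\frac{2}{\varepsilon\gamma}\Big\rceil,\qquad
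p=\frac{\varepsilon}{T},\qquad
\xi=\gamma p,\qquad
N=\Big\lceil\frac{16}{\xi^2}\Big\rceil,
\]
and let $r=\lceil m^{1/3}(N\ln m+\ln(1/p))\rceil$. Starting from $Q=\emptyset$, the algorithm performs the following steps in each round $i=1,\dots,T$.
\begin{enumerate}
\item Draw $r$ candidates independently and uniformly. Let $W$ consist of these candidates and $Q$.
\item Run the solver on $W$ with accuracy $\xi$ to obtain $D_i$.
\item Run the sieve on $C$ with $f(v,a)=\pi_v^h(a;D_i)$, threshold $\bar h+2\gamma$, margin $\gamma$, and error parameter $1/2$. Add the survivors to $Q$.
\end{enumerate}
It outputs $D_i$ for an independent, uniformly chosen $i$. If it reaches a time limit of $m\poly(1/\varepsilon)$, specified in the proof, it stops and outputs an arbitrary point mass.

\begin{theorem}[Stable lotteries]\label{thm:lottery}
The algorithm always takes time at most $m\poly(1/\varepsilon)$ and draws at most $\poly(1/\varepsilon)\log m$ voters. Its output $D$ is uniform on a list of at most $\poly(1/\varepsilon)$ candidates and satisfies $\E[\exc_{g_t}(D)]\le7\varepsilon$.
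\end{theorem}

\begin{proof}[Proof sketch]
With probability at least $1-2p$ in each round, no member of $W$ scores above $\bar h+\gamma$ against $D_i$, and at most $m^{2/3}$ other candidates do. The sieve then takes linear expected time and keeps $Q$ small. If $D_i$ is far from $D^*$, Theorem~\ref{thm:rigid} shows that candidates scoring at least $\bar h+3\gamma$ have $D^*$-mass at least $\gamma$. They lie outside $Q$, and each survives with probability at least $1/2$. Thus $D^*(Q)$ rises by at least $\gamma/2$ in expectation. It cannot exceed one, so most rounds produce a lottery close to $D^*$. Appendix~\ref{app} gives the complete proof.
\end{proof}

\section{Finding Committees}
\subsection{Condorcet Winning Sets}

A challenger who beats a committee must reach the rank of its best member on many ballots, and stability limits the price she can pay for doing so. The following lemma makes this precise.

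\begin{lemma}[Rounding]\label{lem:round}
Let $0\le t<t+\lambda\le1$, and let $S$ consist of $k$ independent draws from a lottery $D$. Define
\[
M_v=\max_{b\in S}R_v(b,1;D),\qquad z_v=\big(1-g_t(M_v)/\lambda\big)_+ .
\]
For every voter $v$, we have $\E_S z_v\le\frac1\lambda\int_t^{t+\lambda}x^k\,dx$. Moreover, whenever $a\succ_vS$,
\begin{equation}\label{eq:cover}
1\le \pi_v^{g_t}(a;D)/\lambda+z_v .
\end{equation}
\end{lemma}

The right side of \eqref{eq:cover} is always nonnegative. Averaging over voters, maximizing over $a$, and then averaging over $S$ therefore gives
\begin{equation}\label{eq:opp}
\E_S\,\opp(S)\ \le\ \frac1\lambda\left(\frac{(1-t)^2}{2}+\exc_{g_t}(D)+\int_t^{t+\lambda}x^k\,dx\right).
\end{equation}
A second use of the sieve turns a bound in expectation into one that holds with high probability.

\begin{lemma}[Verification]\label{lem:verify}
Suppose a procedure with expected time $\tau$ and expected number of voters $\nu$ outputs an object $X$. Suppose $X$ determines a function $f_X(v,a)\in[0,1]$ that can be evaluated in time $s\ge1$. Let $\ell(X)=\max_a\E_vf_X(v,a)$, and assume $\E\,\ell(X)\le\beta$.

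For $0<\varepsilon\le1-\beta$ and $\delta\in(0,1/2]$, one can obtain an output $X$ of the procedure such that $\ell(X)<\beta+3\varepsilon$ with probability at least $1-\delta$. The expected time is at most $\poly(1/\varepsilon)(\tau+sm\log(1/\delta))$, and the expected number of voters is at most $\poly(1/\varepsilon)(\nu+\log(m/\delta))$.
\end{lemma}

\begin{theorem}[Six candidates in linear time]\label{thm:six}
For every $\delta\in(0,1/2]$, an algorithm outputs a committee of at most six candidates that, with probability at least $1-\delta$, has opposition below $0.49$ and is therefore a Condorcet winning set. In expectation, it takes time $O(m\log(1/\delta))$ and draws $O(\log(m/\delta))$ voters.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:lottery} with $t=1/2$ and $7\varepsilon=0.001$, and draw six candidates from the resulting lottery. With $\lambda=0.4$, inequality \eqref{eq:opp} gives
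\[
\E\,\opp(S)\le\frac1{0.4}\left(\frac18+0.001+\frac{0.9^7-0.5^7}{7}\right)<0.4831 .
\]
Now apply Lemma~\ref{lem:verify} with $f_S(v,a)=\mathbf 1[a\succ_vS]$, $\beta=0.4831$, and accuracy $0.002$.
\end{proof}

\begin{remark}
This rounding does not reach five seats. For $k=5$ and zero excess, the minimum of the right side of \eqref{eq:opp} is numerically about $0.526$. The five-candidate existence theorem uses a step function as the price, and Theorem~\ref{thm:rigid} does not cover that case.
\end{remark}

\subsection{Optimality}

Allowing any fixed number of additional seats does not reduce the order of either cost.

\begin{theorem}[Lower bounds]\label{thm:lower}
Fix $k\ge1$ and $\alpha\in(0,1)$. There are constants $c>0$ and $m_0$ such that the following holds for all $m\ge m_0$ and $\delta\in(0,1/8]$. Suppose an algorithm halts almost surely, outputs at most $k$ candidates, and in every election produces an $\alpha$-undominated committee with probability at least $1-\delta$. Then its expected number of comparisons is at least $cm\log(1/\delta)$ in some election, and its expected number of voters is at least $c\log(m/\delta)$ in some election.
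\end{theorem}

Together, Theorems~\ref{thm:six} and~\ref{thm:lower} determine the worst-case cost of finding a Condorcet winning set of size at most $k$, for every fixed $k\ge6$. The optimal expected time and number of comparisons are $\Theta(m\log(1/\delta))$, and the optimal expected number of voters is $\Theta(\log(m/\delta))$. One algorithm attains all three bounds.

\section{Extensions}
\subsection{Smaller Opposition}\label{sec:alpha}

A designer may want a committee that no sizable minority can unite against. This can be achieved in stages, each of which concentrates on the voters poorly served so far.

\begin{proposition}\label{prop:alpha}
For $\alpha\in(0,1)$ and $\delta\in(0,1/2]$, an algorithm outputs at most $7/\alpha+13$ candidates that form an $\alpha$-undominated committee with probability at least $1-\delta$. In expectation, it takes time at most $\poly(1/\alpha)\,m\log(1/\delta)$ and draws at most $\poly(1/\alpha)\log(m/\delta)$ voters.
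\end{proposition}

\subsection{Maximal Lotteries and Dominating Sets}

The stable lotteries for the linear price $g_0$ are the maximal lotteries of Fishburn (1984). At fixed accuracy, the method of Grigoriadis and Khachiyan (1995) approximates one by reading $O(m\log m)$ entries of the matrix of majority margins. The structure of rankings allows the logarithm to be removed.

\begin{proposition}\label{prop:ml}
For $\varepsilon\in(0,1)$ and $\delta\in(0,1/2]$, an algorithm outputs a lottery $D$ supported on $O(\varepsilon^{-2})$ candidates such that, with probability at least $1-\delta$,
\[
\Pr_{v,\,b\sim D}(a\succ_vb)-\Pr_{v,\,b\sim D}(b\succ_va)<\varepsilon\qquad\text{for all }a\in C .
\]
In expectation, it takes time at most $\poly(1/\varepsilon)\,m\log(1/\delta)$ and draws at most $\poly(1/\varepsilon)\log(m/\delta)$ voters.
\end{proposition}

In particular, for every candidate $a$ outside the support, some member of the support is preferred to $a$ by more than a $(1-\varepsilon)/2$ fraction of the voters. Approximately dominating sets, with the order of size established by Charikar, Ramakrishnan, and Wang (2026), can thus be found in linear time as well.

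\section{Conclusion}

Up to a constant factor, finding six candidates who jointly withstand every majority challenge is as cheap as finding one voter's favorite. The reason is that a strictly convex price on quantile ranks yields a single stable lottery, whose own candidates detect substantial instability in any proposal.

Two questions remain. One is whether five candidates can also be found in linear time. The other is the optimal dependence of the running time on $\alpha$, for which I have proved only a polynomial bound.

\appendix
\section{Proofs}\label{app}

I use Hoeffding's lemma throughout: a random variable $X$ with values in an interval of length one satisfies $\E e^{s X}\le e^{s\E X+s^2/8}$ for all real $s$.

\subsection{Proofs of Section 2}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
Part (i) holds because the rank of a draw from $D$ is uniform.

For (ii), the function $\sigma_g(A;D)$ is continuous, linear in $A$, and convex in $D$. The minimax theorem and (i) give
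\[
\min_D\max_A\sigma_g(A;D)=\max_A\min_D\sigma_g(A;D)\le\max_A\sigma_g(A;A)=\bar g .
\]

Part (iii) holds because $g$ is $1$-Lipschitz.

For (iv), fix a voter and order the candidates by her ranking. The Dvoretzky--Kiefer--Wolfowitz inequality (Massart 1990) states that the Kolmogorov distance between a distribution and the empirical distribution of $N$ independent draws exceeds $x$ with probability at most $2e^{-2Nx^2}$. Integration bounds its mean by $\sqrt{\pi/(2N)}\le2/\sqrt N$. Averaging over voters completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Fix a voter $v$. Order $C\times[0,1]$ first by $\succ_v$, with preferred candidates higher, and then by the tie-breaker. The functions $F=R_v(\cdot\,;A)$ and $G=R_v(\cdot\,;D)$ are nondecreasing in this order. Let $X$ and $Y$ be independent draws from $A$ and $D$, each with its own uniform tie-breaker. Then $F(X)$ and $G(Y)$ are independent and uniform, and $X\ne Y$ almost surely.

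Because $G(Y)$ is uniform and independent of $X$, the events $\{Y<X\}$ and $\{G(Y)<G(X)\}$ agree almost surely. The same holds for $\{X<Y\}$ and $\{F(X)<F(Y)\}$. Hence, for every $c\in[0,1]$,
\[
\E\, g_c(G(X))=\Pr\big(Y<X,\ G(Y)>c\big),\qquad
\E\, g_c(F(Y))=\Pr\big(X<Y,\ F(X)>c\big).
\]
The two events on the right are disjoint. Up to a null set, their union contains
\[
B_c=\{F(X)>c,\ G(Y)>c\},
\]
which has probability $(1-c)^2=2\bar g_c$. Therefore
\[
\Gamma(c):=\E\, g_c(G(X))+\E\, g_c(F(Y))-2\bar g_c\ \ge\ 0 .
\]

Choose a point $y$ maximizing $|F(y)-G(y)|$, and call the maximum $\Delta_v$. By symmetry, assume $F(y)\le G(y)$. For $c\in(F(y),G(y))$, consider the event
\[
\{F(y)<F(X)<c\}\cap\{c<G(Y)<G(y)\}.
\]
On this event $Y<y<X$, so it is contained in $\{Y<X,\ G(Y)>c\}$. It is also disjoint from $B_c$. Thus $\Gamma(c)\ge(c-F(y))(G(y)-c)$, and so
\[
\int_0^1\Gamma(c)\,dc\ge\frac{\Delta_v^3}{6}.
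\]
Since $h=(1-\eta)g_t+\eta\int_0^1g_c\,dc$, it follows that
\[
\E\,h(G(X))+\E\,h(F(Y))-2\bar h=(1-\eta)\Gamma(t)+\eta\int_0^1\Gamma(c)\,dc\ge\frac{\eta}{6}\Delta_v^3 .
\]
Averaging over $v$ and using $\E_v\Delta_v^3\ge(\E_v\Delta_v)^3$ proves \eqref{eq:rigid}.

Now let $D^*$ be stable for $h$. The first inequality in \eqref{eq:witness} follows from Lemma~\ref{lem:basic}(iii). The second follows from \eqref{eq:rigid}, because $\sigma_h(D;D^*)\le\bar h$. If $D$ is also stable, the second inequality forces $d(D,D^*)=0$, so $D=D^*$.
\end{proof}

\subsection{Proofs of Section 3}

\begin{proof}[Proof of Lemma~\ref{lem:solver}]
Let $I=\lceil8\xi^{-2}\ln m\rceil$ and $s=\sqrt{8\ln m/I}$. For $j=1,\dots,I$, let $A_j$ be the lottery on $W$ with
\[
A_j(a)\propto\exp\Big(s\sum_{l<j}y_l(a)\Big).
\]
Then draw a new voter $v_j$ and set $y_j(a)=\pi_{v_j}^h(a;A_j)$ for all $a\in W$. Since $h$ is piecewise polynomial, these numbers can be computed in time $O(|W|\log m)$ by sorting $W$ and taking prefix sums.

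By Lemma~\ref{lem:basic}(i), $\E_{a\sim A_j}y_j(a)=\bar h$. By Hoeffding's lemma, the sum of the unnormalized weights grows by a factor of at most $e^{s\bar h+s^2/8}$ per step. It starts at $|W|\le m$, so
\[
\max_{a\in W}\sum_{j=1}^I y_j(a)\le I\bar h+\frac{\ln m}{s}+\frac{sI}{8}=I\bar h+\sqrt{I\ln m/2}.
\]
For each $a$, the differences $\sigma_h(a;A_j)-y_j(a)$ have conditional mean zero and conditional range of length at most one. Their sum $Z_a$ thus satisfies $\E e^{sZ_a}\le e^{s^2I/8}$. Jensen's inequality gives
\[
\E\max_{a\in W}Z_a\le\frac1s\ln\sum_{a\in W}\E e^{sZ_a}\le\sqrt{I\ln m/2}.
\]
Let $\bar A=I^{-1}\sum_jA_j$. By convexity of the score,
\[
\E\max_{a\in W}\sigma_h(a;\bar A)\le\bar h+\sqrt{2\ln m/I}\le\bar h+\xi/2 .
\]
Output the empirical distribution of $N$ draws from $\bar A$. By Lemma~\ref{lem:basic}(iii)--(iv), this adds at most $2/\sqrt N\le\xi/2$ to the expectation.
\end{proof}

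\begin{proof}[Proof of Lemma~\ref{lem:sieve}]
Let $b=\ln(1/\delta)/(8\gamma)$, and let $Z_j$ be the sum of $f(v,a)-\theta$ over the first $j$ voters. Define this sum whether or not $a$ has been dropped.

In case (i), Hoeffding's lemma shows that $e^{-8\gamma Z_j}$ is a nonnegative supermartingale starting at one. By the maximal inequality, the probability that $Z_j<-b$ for some $j$ is at most $e^{-8\gamma b}=\delta$.

In case (ii), Hoeffding's lemma gives $\E e^{4\gamma Z_j}\le e^{-2\gamma^2j}$. Hence $a$ remains after $j$ voters with probability at most
\[
\Pr(Z_j\ge-b)\le\delta^{-1/2}e^{-2\gamma^2j}.
\]
At $j=J$, this is at most $\delta/m$. The expected number of evaluations is at most
\[
\sum_{j\ge0}\min\{1,\delta^{-1/2}e^{-2\gamma^2j}\}=O(\gamma^{-2}\log(1/\delta)).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lottery}]
I first analyze the algorithm without its time limit. Let $D^*$ be the stable lottery for $h$, and define
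\[
V(D)=\{a\in C:\sigma_h(a;D)>\bar h+\gamma\}.
\]
Call round $i$ \emph{regular} if $V(D_i)\cap W=\emptyset$ and $|V(D_i)|\le m^{2/3}$. Call it \emph{far} if $d(D_i,D^*)>\varepsilon$. Both properties are determined before that round's sieve is run.

\emph{Step 1: Irregular rounds are unlikely.}
Condition on the earlier rounds. There are $m^N$ lists of $N$ candidates. If the uniform lottery $D$ on a given list has $|V(D)|>m^{2/3}$, then the $r$ random candidates miss $V(D)$ with probability at most
\[
e^{-rm^{-1/3}}\le p\,m^{-N}.
\]
So, except with probability $p$, the set $W$ meets every such $V(D)$.

The quantity $\max_{a\in W}\sigma_h(a;D_i)-\bar h$ is nonnegative because $D_i$ is supported on $W$. Its mean is at most $\xi=\gamma p$. By Markov's inequality, $V(D_i)\cap W=\emptyset$ except with probability $p$. If neither exception occurs, the round is regular. Thus all rounds are regular except with probability at most $2pT=2\varepsilon$.

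\emph{Step 2: Few regular rounds are far.}
Consider a regular, far round, and let
\[
H=\{a\in C:\sigma_h(a;D_i)\ge\bar h+3\gamma\}.
\]
By \eqref{eq:witness}, and because scores are at most one,
\[
4\gamma=\frac{\varepsilon^4}{6}\le\sigma_h(D^*;D_i)-\bar h\le3\gamma+D^*(H).
\]
Hence $D^*(H)\ge\gamma$. Since $H\subseteq V(D_i)$ and $Q\subseteq W$, the sets $H$ and $Q$ are disjoint before the sieve. By Lemma~\ref{lem:sieve}(i), each member of $H$ joins $Q$ with probability at least $1/2$. The conditional expected increase of $D^*(Q)$ is therefore at least $\gamma/2$.

The quantity $D^*(Q)$ never decreases and never exceeds one. So the expected number of regular, far rounds is at most $2/\gamma$. The round chosen for output is regular and far with probability at most $2/(\gamma T)\le\varepsilon$.

\emph{Step 3: Regular rounds are fast.}
In a regular round, Lemma~\ref{lem:sieve}(ii) applies to all but $m^{2/3}$ candidates. The conditional expected number of survivors is thus at most $m^{2/3}+1$. Evaluating a price takes $O(N)$ comparisons and operations, so the sieve has conditional expected time
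\[
O\big(N\gamma^{-2}(m+m^{2/3}\log m)\big).
\]
The bound on survivors also gives, in every round,
\[
\E\big[\,|W|\cdot\mathbf 1\{\text{all earlier rounds are regular}\}\big]\le r+T(m^{2/3}+1).
\]
Steps 1 and 2 of the algorithm take time $O(r+\xi^{-2}|W|\log^2m)$. Now sum over the rounds, using $m^{2/3}\log^2m=O(m)$ and $m^{1/3}\log^3m=O(m)$. This yields a bound $B=m\poly(1/\varepsilon)$, independent of the election, such that
\[
\E\big[\text{total time}\cdot\mathbf 1\{\text{all rounds are regular}\}\big]\le B .
\]
Set the time limit to $B/\varepsilon$. The probability that all rounds are regular and the limit is reached is at most $\varepsilon$.

\emph{Step 4: The output.}
By Steps 1--3, the output $D$ of the time-limited algorithm satisfies $d(D,D^*)\le\varepsilon$ except with probability at most $4\varepsilon$. Hence $\E\,d(D,D^*)\le5\varepsilon$. Since $|h-g_t|\le\varepsilon$ pointwise, \eqref{eq:witness} gives
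\[
\E[\exc_{g_t}(D)]\le\E[\exc_h(D)]+2\varepsilon\le7\varepsilon .
\]
Finally, each of the $T$ rounds draws $O((\xi^{-2}+\gamma^{-2})\log m)$ voters.
\end{proof}

\subsection{Proofs of Section 4}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For $b\sim D$, the number $R_v(b,1;D)$ is at least the uniformly distributed rank $R_v(b,u;D)$. Hence $\Pr_S(M_v\le x)\le x^k$. The first claim follows from the identity
\[
z_v=\frac1\lambda\int_t^{t+\lambda}\mathbf 1[M_v\le x]\,dx .
\]
If $a\succ_vS$, then $R_v(a,u;D)\ge M_v$ for every $u$. Thus $\pi_v^{g_t}(a;D)\ge g_t(M_v)$, which implies \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:verify}]
Let $\delta'=\varepsilon\delta/2\le1/4$. An \emph{attempt} generates $X$ and runs the sieve on $f_X$ with threshold $\beta+2\varepsilon$, margin $\varepsilon$, and error parameter $\delta'$.

If $\ell(X)\le\beta+\varepsilon$, Lemma~\ref{lem:sieve}(ii) bounds the expected number of evaluations by some $B=O(m\varepsilon^{-2}\log(1/\delta'))$. In every attempt, allow at most $4B$ evaluations, and accept $X$ only if all candidates have been dropped within that allowance. Repeat independent attempts until one accepts.

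By Markov's inequality, $\ell(X)\le\beta+\varepsilon$ with probability at least $\varepsilon/(\beta+\varepsilon)\ge\varepsilon$. Such an $X$ is accepted with probability at least $1-\delta'-1/4\ge1/2$. So each attempt accepts with probability at least $\varepsilon/2$.

If $\ell(X)\ge\beta+3\varepsilon$, apply Lemma~\ref{lem:sieve}(i) to a maximizing candidate. It shows that $X$ is accepted with probability at most $\delta'$. The final output therefore has $\ell(X)\ge\beta+3\varepsilon$ with probability at most $2\delta'/\varepsilon=\delta$.

The expected number of attempts is at most $2/\varepsilon$. The bounds on time and voters follow from Wald's identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In the election $\mu_0$, each voter ranks the candidates by independent utilities that are uniform on $[0,1]$. Put $\rho=\sqrt\alpha$ and $\theta=\alpha^{1/(2k)}$. The election $\mu_a$ is the same, except that the utility of candidate $a$ has density
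\[
\varphi(x)=1-\rho+\frac{\rho}{1-\theta}\,\mathbf 1[x\ge\theta].
\]
In $\mu_a$, candidate $a$ beats any set of at most $k$ others with probability at least $\rho\theta^k=\alpha$. The output $S$ must therefore satisfy $\Pr_a(a\in S)\ge1-\delta$, where subscripts indicate the election.

Simulate the algorithm by generating a voter's utility for a candidate when a comparison first requires it. Let $N_a$ count the utilities generated for $a$. The number of comparisons is at least $\frac12\sum_aN_a$, and the number of voters is at least $\max_aN_a$.

I use Lemma 1 of Kaufmann, Capp\'e, and Garivier (2016). Consider an adaptive sampling procedure that stops almost surely under two models $P$ and $P'$. Suppose the models differ only in source $a$, whose two laws $\psi$ and $\psi'$ are mutually absolutely continuous. Then, for any event $\mathcal E$ determined by the run,
\[
\E_P[N_a]\,\mathrm{KL}(\psi\,\|\,\psi')\ge\mathrm{kl}\big(P(\mathcal E),P'(\mathcal E)\big).
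\]
Here $\mathrm{kl}$ is binary relative entropy, which satisfies $\mathrm{kl}(x,y)\ge x\ln(1/y)-\ln2$. Both relative entropies between $\varphi$ and the uniform density are at most $\kappa=\max_x|\ln\varphi(x)|$, a constant depending only on $k$ and $\alpha$.

Assume $m\ge4k$. Since $\sum_a\Pr_0(a\in S)\le k$, at least $m/2$ candidates have $\Pr_0(a\notin S)\ge1/2$. For each of them, the inequality with $\mathcal E=\{a\notin S\}$ gives
\[
\kappa\,\E_0N_a\ge\tfrac12\ln(1/\delta)-\ln2\ge\tfrac16\ln(1/\delta),
\]
where the last step uses $\delta\le1/8$. In $\mu_0$, the algorithm thus makes at least $m\ln(1/\delta)/(24\kappa)$ comparisons and draws at least $\ln(1/\delta)/(6\kappa)$ voters in expectation.

Next, choose $a$ with $\Pr_0(a\in S)\le k/m$. Reversing the two models and taking $\mathcal E=\{a\in S\}$ gives
\[
\kappa\,\E_aN_a\ge\tfrac78\ln(m/k)-\ln2 .
\]
For large $m$, the larger of the two bounds on voters is at least a constant multiple of $\log(m/\delta)$.
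\end{proof}

\subsection{Proofs of Section 5}

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
Set
\[
\rho=0.363,\qquad K=\frac{4.4}{\alpha},\qquad L=\Big\lceil\tfrac12\ln\frac{100}{\alpha}\Big\rceil,\qquad \zeta=\frac{\alpha}{200L}.
\]
For $i=0,\dots,L-1$, let
\[
k_i=\max\{3,\lceil K\rho^i\rceil\},\qquad t_i=1-\frac3{k_i},\qquad\lambda_i=\frac{1.7}{k_i}.
\]
Then $\bar g_{t_i}/\lambda_i=45/(17k_i)\le1$. Since $(1-y/k_i)^{k_i}\le e^{-y}$ for $0\le y\le 3$,
\begin{equation}\label{eq:decay}
\frac1{\lambda_i}\int_{t_i}^{t_i+\lambda_i}x^{k_i}\,dx\le\frac{e^{-1.3}-e^{-3}}{1.7}<\rho^2<e^{-2}.
\end{equation}
Define $\varepsilon_0$ by $\sum_i2\varepsilon_0/\lambda_i=\alpha/100$, and note that $1/\varepsilon_0\le\poly(1/\alpha)$.

Each voter starts with weight $w_v^0=1$. At stage $i$, let $\mu_i$ be the election obtained by reweighting $\mu$ in proportion to $w_v^i+\zeta$. Use Theorem~\ref{thm:lottery} to compute a lottery $D_i$ whose excess $e_i$ for $g_{t_i}$ in $\mu_i$ has conditional mean at most $\varepsilon_0$. Draw $k_i$ candidates from $D_i$ to form $S_i$. Set $w_v^{i+1}=w_v^iz_v^i$, where $z_v^i$ is the quantity in Lemma~\ref{lem:round}. The final committee is $S=\bigcup_iS_i$.

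To sample from $\mu_i$, draw voters from $\mu$ and accept each with probability $(w_v^i+\zeta)/2$. This takes at most $2/\zeta$ draws in expectation. A weight depends only on the voter's ranking of the earlier supports, so it can be computed in time $\poly(1/\alpha)$. The procedure therefore takes expected time $m\poly(1/\alpha)$ and draws $\poly(1/\alpha)\log m$ voters in expectation.

If $a\succ_vS$, multiply \eqref{eq:cover} for stage $i$ by $w_v^i$ and sum over the stages. The sum telescopes, and so, for all $a$ and $v$,
\[
\mathbf 1[a\succ_vS]\le\sum_{i<L}\frac{w_v^i\,\pi_v^{g_{t_i}}(a;D_i)}{\lambda_i}+w_v^L .
\]
Let $U_i=\E_vw_v^i\le1$. Replacing $w_v^i$ by $w_v^i+\zeta$ in the sum and averaging over voters gives
\[
\opp(S)\le\sum_{i<L}(U_i+\zeta)\,\frac{\bar g_{t_i}+e_i}{\lambda_i}+U_L .
\]
By Lemma~\ref{lem:round} and \eqref{eq:decay}, $\E U_i\le\rho^{2i}$. Consequently,
\begin{align*}
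\E\,\opp(S)&\le\frac{45}{17K(1-\rho)}+\zeta L+\sum_{i<L}\frac{2\varepsilon_0}{\lambda_i}+\rho^{2L}\\
&\le(0.945+0.005+0.01+0.01)\,\alpha=0.97\,\alpha .
\end{align*}
Lemma~\ref{lem:verify} with accuracy $\alpha/100$ now yields opposition below $\alpha$ with probability at least $1-\delta$, within the stated resource bounds. Finally,
\[
|S|\le\frac{K}{1-\rho}+3L\le\frac{6.91}{\alpha}+\frac32\ln\frac{100}{\alpha}+3\le\frac7\alpha+13,
\]
because $\frac32\ln(100x)-0.09x<10$ for all $x>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ml}]
The difference of probabilities in the statement equals $2\sigma_{g_0}(a;D)-1$. Use Theorem~\ref{thm:lottery} with $t=0$ to obtain expected excess at most $\varepsilon/16$. Replace the lottery by the empirical distribution of $\lceil(32/\varepsilon)^2\rceil$ draws from it. By Lemma~\ref{lem:basic}(iii)--(iv), the expected maximum score is then at most $1/2+\varepsilon/8$.

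Apply Lemma~\ref{lem:verify} with $f_D(v,a)=\pi_v^{g_0}(a;D)$ and accuracy $\varepsilon/8$. With probability at least $1-\delta$, every score is below $1/2+\varepsilon/2$, as required.
\end{proof}

\section*{References}
\small
\begin{itemize}[label={},leftmargin=1.5em,itemindent=-1.5em,itemsep=2pt]
\item Charikar, M., A. Lassota, P. Ramakrishnan, A. Vetta, and K. Wang. 2025. ``Six Candidates Suffice to Win a Voter Majority.'' \emph{STOC}.
\item Charikar, M., P. Ramakrishnan, and K. Wang. 2026. ``Approximately Dominating Sets in Elections.'' \emph{SODA}.
\item Cheng, Y., Z. Jiang, K. Munagala, and K. Wang. 2020. ``Group Fairness in Committee Selection.'' \emph{ACM Transactions on Economics and Computation} 8.
\item Clarkson, K. L. 1995. ``Las Vegas Algorithms for Linear and Integer Programming When the Dimension Is Small.'' \emph{Journal of the ACM} 42.
\item Colinot, P., and A. Newman. 2026. ``Elections, Fractional Dichromatic Number and Domination in Tournaments and Digraphs.'' arXiv:2609.35186.
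\item Elkind, E., J. Lang, and A. Saffidine. 2015. ``Condorcet Winning Sets.'' \emph{Social Choice and Welfare} 44.
\item Even-Dar, E., S. Mannor, and Y. Mansour. 2006. ``Action Elimination and Stopping Conditions for the Multi-Armed Bandit and Reinforcement Learning Problems.'' \emph{Journal of Machine Learning Research} 7.
\item Feige, U., P. Raghavan, D. Peleg, and E. Upfal. 1994. ``Computing with Noisy Information.'' \emph{SIAM Journal on Computing} 23.
\item Fishburn, P. C. 1984. ``Probabilistic Social Choice Based on Simple Voting Comparisons.'' \emph{Review of Economic Studies} 51.
\item Grigoriadis, M. D., and L. G. Khachiyan. 1995. ``A Sublinear-Time Randomized Approximation Algorithm for Matrix Games.'' \emph{Operations Research Letters} 18.
\item Jiang, Z., K. Munagala, and K. Wang. 2020. ``Approximately Stable Committee Selection.'' \emph{STOC}.
\item Karabekyan, D., and A. Karpov. 2026. ``Four Candidates Suffice in Small Electorates: Condorcet Winning Sets with Few Rankings or Few Voters.'' arXiv:2612.44599.
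\item Kaufmann, E., O. Capp\'e, and A. Garivier. 2016. ``On the Complexity of Best-Arm Identification in Multi-Armed Bandit Models.'' \emph{Journal of Machine Learning Research} 17.
\item Mannor, S., and J. N. Tsitsiklis. 2004. ``The Sample Complexity of Exploration in the Multi-Armed Bandit Problem.'' \emph{Journal of Machine Learning Research} 5.
\item Massart, P. 1990. ``The Tight Constant in the Dvoretzky--Kiefer--Wolfowitz Inequality.'' \emph{Annals of Probability} 18.
\item Peters, J. 2026. ``Two Observations on Metric Distortion and Condorcet Winning Sets.'' arXiv:2606.14144.
\item Song, H., T. Nguyen, and Y.-S. Lin. 2026. ``A Few Good Choices.'' \emph{SODA}.
\item Wald, A. 1945. ``Sequential Tests of Statistical Hypotheses.'' \emph{Annals of Mathematical Statistics} 16.
\end{itemize}

\end{document}
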